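# A short proof of the global convergence of EM for mixtures of two Gaussians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Hsu and Maleki determined the limit of the EM algorithm, from every starting point, for a balanced mixture of two Gaussians with known covariance and two unknown means. We give a short, self-contained proof of all seven of their theorems, with explicit constants. It rests on two observations. First, the error in the midpoint of the two estimated means, divided by the cosine of the angular error, shrinks by a factor 0.95 at every step. Second, the update of the half-difference of the means differs from the symmetric update by at most the new midpoint error.

## 1. The problem and earlier work

The data follow $\frac12N(\mu_1^\star,\Sigma)+\frac12N(\mu_2^\star,\Sigma)$ with $\Sigma$ known. EM commutes with affine changes of coordinates, so we may take an observation to be
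$$Y=S\theta+Z\in\mathbb R^d,$$
where $S$ is a uniform random sign and $Z\sim N(0,I_d)$ is independent of $S$.

Write the two estimated means as $a\pm b$. Their posterior weights are $(1\pm T)/2$, where $T=\tanh\langle b,Y-a\rangle$. *Population EM* iterates the map $\Phi(a,b)=(a^+,b^+)$ given by
$$a^+\pm b^+=\frac{\mathbb E[(1\pm T)Y]}{\mathbb E[1\pm T]}.\tag{1}$$
*Sample EM* iterates the map $\Phi_n$ obtained by replacing the expectations with averages over $n$ independent observations. This is Model 2 of [1].

In the symmetric Model 1, the midpoint is known and the update is
$$M(b)=\mathbb E[Y\tanh\langle b,Y\rangle].$$
By symmetry, $\Phi(0,b)=(0,M(b))$.

Xu, Hsu and Maleki [1] proved that the population iterates satisfy
$$(a_t,b_t)\to\bigl(0,\ \operatorname{sgn}\langle b_0,\theta\rangle\,\theta\bigr).$$
When $\langle b_0,\theta\rangle\ne0$, they also proved a geometric rate and the consistency of sample EM. Their proof uses some twenty-five lemmas, and their rates come from compactness arguments.

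For Model 1, local convergence had been proved by Balakrishnan, Wainwright and Yu [2], and Klusowski and Brinda [3] enlarged the basin using Stein's identity. Daskalakis, Tzamos and Zampetakis [4], independently of [1], proved global convergence with an explicit rate. Theirs is the simplest earlier proof I know for Model 1. They handle an unknown midpoint by estimating it separately, so they do not analyse the iteration (1).

Later work on unequal weights, log-concave components and finite samples [5–8] also assumes symmetric means. For Model 2, I know of no proof other than the original.

## 2. The result

Replacing $\theta$ by $-\theta$ does not change the law of $Y$, so we assume $\langle b_0,\theta\rangle\ge0$. Let $\beta_t$ be the angle between $b_t$ and $\theta$, and put $\gamma=0.95$.

**Theorem.**

**(A)** *Suppose $\langle b_0,\theta\rangle>0$. Define*
$$\tau_0=\|\theta\|\cos\beta_0,\qquad D=\frac{\|a_0\|}{\cos\beta_0},\qquad R=\|\theta\|+\|b_0-\theta\|+20D,$$
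$$\delta=e^{-20D}\min(\|b_0\|,\tau_0),\qquad \kappa=e^{-\delta\tau_0/2},\qquad \rho=1-\frac{(1-\kappa)\tau_0}{2R},$$
*so that $\kappa,\rho\in(0,1)$. For every $t\ge0$ we have $\langle b_t,\theta\rangle>0$ and*
$$\frac{\|a_{t+1}\|}{\cos\beta_{t+1}}\le\gamma\,\frac{\|a_t\|}{\cos\beta_t},\tag{A1}$$
$$\|b_{t+1}-\theta\|\le\kappa\|b_t-\theta\|+\|a_{t+1}\|,\tag{A2}$$
$$\|a_{t+1}\|^2\le\gamma^2\|a_t\|^2+\tfrac14\|\theta\|^2\sin^2\beta_t,\tag{A3}$$
$$\sin\beta_{t+1}\le\rho\sin\beta_t.\tag{A4}$$
*In particular, by (A1) and (A2),*
$$\|a_t\|\le\gamma^tD,\qquad \|b_t-\theta\|\le(\|b_0-\theta\|+tD)\max(\kappa,\gamma)^t.\tag{2}$$

**(B)** *If $\langle b_0,\theta\rangle=0$, then $(a_t,b_t)\to(0,0)$.*

**(C)** *Let $x_0=(a_0,b_0)$. Almost surely, $\Phi_n^t(x_0)\to\Phi^t(x_0)$ as $n\to\infty$, for every $t$. If $\langle b_0,\theta\rangle>0$, the convergence is uniform in $t$. The same holds in Model 1.*

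This contains Theorems 1–7 of [1], including the stated dependence of the constants. Section 6 gives the correspondence.

**What is new.** The main contribution is the proof, particularly inequality (A1) and Lemma 2 below. The proof also strengthens [1] in four ways:

- All constants are explicit.
- The midpoint converges at the absolute rate $0.95$, whatever the separation and the dimension.
- The recursion for $b_t$ holds from the first step.
- Sample EM tracks population EM almost surely and uniformly in time.

We use two standard facts. Throughout, $G$ is standard normal with density $\varphi$.

*Stein's identity.* If $f$ has a bounded continuous derivative, then $\mathbb E[Gf(G)]=\mathbb Ef'(G)$. This is integration by parts.

*Monotone reweighting (Chebyshev).* Let $\nu,\nu'$ be probability measures on $\mathbb R$ with $r=d\nu'/d\nu$ nondecreasing. Then $\int f\,d\nu'\ge\int f\,d\nu$ for every nondecreasing $f$ integrable under both. To see this, expand
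$$\iint(f(x)-f(x'))(r(x)-r(x'))\,d\nu(x)\,d\nu(x')\ge0.$$

## 3. One step of EM

Put $m=-\mathbb ET\in(-1,1)$. Since $\mathbb EY=0$, equation (1) gives
$$b^+=\frac{\mathbb E[TY]}{1-m^2},\qquad a^+=m\,b^+.\tag{3}$$

In this section and the next, fix $(a,b)$ with $b\neq0$ and $\langle b,\theta\rangle\ge0$. As in [1, 4], use coordinates along $b$:
$$\lambda=\|b\|,\qquad u=b/\lambda,\qquad \alpha=\langle a,u\rangle,\qquad \tau=\langle\theta,u\rangle\ge0,\qquad v=\theta-\tau u.$$
Let $X=\langle Y,u\rangle=S\tau+G$. Then
$$T=\tanh(\lambda(X-\alpha)),\qquad \mathbb E[S\mid X]=\tanh(\tau X).$$
The vector $Y-Xu-Sv$ has mean zero and is independent of $X$. Hence
$$b^+=pu+qv,\qquad p=\frac{\mathbb E[TX]}{1-m^2},\qquad q=\frac{\mathbb E[TS]}{1-m^2}.\tag{4}$$
Stein's identity, applied conditionally on $S$, gives
$$p-\tau q=\frac{\lambda\,\mathbb E[1-T^2]}{1-m^2}>0.\tag{5}$$

The function $H(x)=\mathbb E\tanh(\lambda(x+G))$ is odd and strictly increasing. Conditioning on $S$,
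$$m=\frac{H(\tau+\alpha)-H(\tau-\alpha)}2,\qquad \mathbb E[TS]=\frac{H(\alpha+\tau)-H(\alpha-\tau)}2.\tag{6}$$
So $m$ has the sign of $\alpha$. Also, $q>0$ if $\tau>0$, and $q=0$ if $\tau=0$. By (5), $p>0$.

The pairs $(S,X)$ and $(-S,-X)$ have the same law. Therefore replacing $\alpha$ by $-\alpha$ negates $m$ and leaves $p$ and $q$ unchanged.

Write $\bar p,\bar q$ for the values of $p,q$ at $\alpha=0$. Thus $M(b)=\bar pu+\bar qv$ and $0\le\bar q\le1$.

## 4. Three lemmas

**Lemma 1 (the symmetric step).** *We have $\bar p\ge\min(\lambda,\tau)$ and*
$$\|M(b)-\theta\|\le(1-\bar q)\|b-\theta\|.$$
*Moreover, $1-\bar q\le e^{-\delta\tau/2}$ whenever $0\le\delta\le\min(\lambda,\tau)$.*

*Proof.* Take $\alpha=0$, so that $m=0$ and $T=\tanh(\lambda X)$. Let $T_*=\tanh(\tau X)=\mathbb E[S\mid X]$. Then $\tau=\mathbb E[XT_*]$ and $\bar q=\mathbb E[TT_*]$. Together with (5), this gives
$$\bar p-\tau=\mathbb E[X(T-T_*)],$$
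$$(1-\bar q)(\lambda-\tau)-(\bar p-\tau)=\lambda\,\mathbb E[T(T-T_*)].$$
Both integrands are nonnegative if $\lambda\ge\tau$, and both are nonpositive if $\lambda\le\tau$. So $\bar p-\tau$ lies between $0$ and $(1-\bar q)(\lambda-\tau)$. The first two claims follow, because $u\perp v$ and
$$M(b)-\theta=(\bar p-\tau)u-(1-\bar q)v,\qquad b-\theta=(\lambda-\tau)u-v.$$

For the last claim we follow [4, Lemma 2]. Since $\delta\le\lambda$,
$$\bar q\ge\mathbb E[\tanh(\delta X)\,T_*]=\mathbb E\tanh(\delta(\tau+G)).$$
Now $1-\tanh x=e^{-x}/\cosh x\le e^{-x}$, so $1-\bar q\le e^{\delta^2/2-\delta\tau}\le e^{-\delta\tau/2}$. ∎

The next lemma expresses a simple fact: moving the decision boundary to the right moves both updated means to the right.

**Lemma 2 (comparison with the symmetric step).** *We have*
$$(1-|m|)p\le\bar p\le(1+|m|)p,\qquad (1-|m|)q\le\bar q\le(1+|m|)q\le1.$$
*Consequently, $\|b^+-M(b)\|\le\|a^+\|$.*

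*Proof.* We may assume $\alpha\ge0$. Let $\nu_c$ be the law of $X$ reweighted by
$$1+\tanh(\lambda(x-c))=\frac{2e^{2\lambda x}}{e^{2\lambda x}+e^{2\lambda c}}$$
and normalised. For $c'\ge c$, the density $d\nu_{c'}/d\nu_c$ is proportional to
$$\frac{e^{2\lambda x}+e^{2\lambda c}}{e^{2\lambda x}+e^{2\lambda c'}},$$
which is nondecreasing in $x$.

By (4), the means of $x$ under $\nu_{-\alpha},\nu_0,\nu_\alpha$ are $(1-m)p,\ \bar p,\ (1+m)p$. The means of $\tanh(\tau x)$ are $(1-m)q,\ \bar q,\ (1+m)q$, and these are at most $1$. Monotone reweighting gives both chains of inequalities.

Thus $|p-\bar p|\le mp$ and $|q-\bar q|\le mq$. Since $u\perp v$, we get $\|b^+-M(b)\|\le m\|b^+\|=\|a^+\|$. ∎

The last lemma is a version of [1, Lemma 11] with an absolute constant. Inequality (9) in its proof extends [1, Lemma 12], which covers $\alpha\ge\tau$.

**Lemma 3 (the midpoint).** *We have $|m|\le|\alpha|$ and $|m|\,p\le\gamma|\alpha|$.*

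*Proof.* We first show that
$$H'(x)\le g(x):=\sqrt{\frac{2}{\pi(1+x^2)}}.\tag{7}$$
This comes from the classical fact that the logistic law is a scale mixture of normals [9], which can be seen as follows. Euler's product is
$$\cosh x=\prod_{k\ge1}(1+c_kx^2),\qquad c_k=\frac4{\pi^2(2k-1)^2}.$$
So $\operatorname{sech}^2x=\mathbb Ee^{-Vx^2}$, where $V=\sum_kc_k(E_k+E_k')$ and the $E_k,E_k'$ are independent standard exponentials. The probability density $\frac\lambda2\operatorname{sech}^2(\lambda x)$ is therefore a mixture of centred normal densities.

Its convolution with $\varphi$ is $H'/2$, which is thus a mixture of centred normal densities with variances $\sigma^2\ge1$. Since $e^z\ge1+z$, each of these satisfies
$$\frac1{\sqrt{2\pi\sigma^2e^{x^2/\sigma^2}}}\le\frac1{\sqrt{2\pi(\sigma^2+x^2)}}\le\frac{g(x)}2.$$
This proves (7).

Now assume $\alpha\ge0$, and put $y=\max(\tau-\alpha,0)$. Every point of $[\tau-\alpha,\tau+\alpha]$ has absolute value at least $y$. So (6) and (7) give
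$$0\le m\le\alpha\,g(y)\le\alpha.\tag{8}$$

The variable $X-\alpha$ is a mixture of two unit-variance normals whose means are at most $y$. Hence the density of $W=y+G$ relative to that of $X-\alpha$ is nondecreasing. This remains true after both laws are reweighted by $1+\tanh(\lambda x)$. Comparing the reweighted means and using Stein's identity,
$$(1+m)p-\alpha\le\frac{\mathbb E[W(1+\tanh\lambda W)]}{\mathbb E[1+\tanh\lambda W]}=y+\frac{H'(y)}{1+H(y)}\le y+g(y).\tag{9}$$

Finally, $z\le\frac14+z^2$ for all real $z$, so
$$g(y)\bigl(y+g(y)\bigr)\le\tfrac14+(1+y^2)g(y)^2=\tfrac14+\tfrac2\pi<0.9.$$
Multiplying (9) by $m$ and using (8) gives $(1+m)mp\le(m+0.9)\alpha$. Since $m\le1$, we have $(m+0.9)/(1+m)\le0.95$. ∎

## 5. Proof of the theorem

### Part (A)

We use the notation of Section 3 for the step from $(a_t,b_t)$ to $(a_{t+1},b_{t+1})$.

**The angle does not increase.** Suppose $\tau>0$. Then $p>\tau q>0$, so
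$$\langle b^+,\theta\rangle=p\tau+q\|v\|^2>0.$$
Also, $\theta-(\tau/p)b^+=(1-\tau q/p)v$. The distance from $\theta$ to the line spanned by $b^+$ is $\|\theta\|\sin\beta_{t+1}$, and $\|v\|=\|\theta\|\sin\beta_t$. Therefore
$$\sin\beta_{t+1}\le(1-\tau q/p)\sin\beta_t.\tag{10}$$
By induction, the angles are acute and nonincreasing. In particular, $\tau\ge\tau_0$ at every step.

**Proof of (A1).** Since $\tau q\le p$,
$$\tau\|b^+\|^2=\tau p^2+\tau q^2\|v\|^2\le p\,\langle b^+,\theta\rangle.$$
Equivalently, $\|b^+\|/\cos\beta_{t+1}\le p/\cos\beta_t$. Multiply by $|m|$. By (3) we have $|m|\|b^+\|=\|a_{t+1}\|$, and by Lemma 3 we have $|m|p\le\gamma\|a_t\|$. This proves (A1). It follows that $\sum_{t\ge0}\|a_t\|\le20D$.

**Proof of (A2).** Lemmas 2, 1 and 3 give
$$\|b_{t+1}\|\ge p\ge\frac{\bar p}{1+|m|}\ge e^{-\|a_t\|}\min(\|b_t\|,\tau_0).$$
Iterating, $\min(\|b_t\|,\tau_0)\ge\delta$ for all $t$. By Lemma 1, $1-\bar q\le\kappa$ at every step. Lemmas 1 and 2 now give
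$$\|b_{t+1}-\theta\|\le\|M(b_t)-\theta\|+\|b_{t+1}-M(b_t)\|\le\kappa\|b_t-\theta\|+\|a_{t+1}\|.$$

**Proof of (A3).** By (3) and (4), $\|a^+\|^2=(mp)^2+(mq)^2\|v\|^2$. Lemma 3 gives $|m|p\le\gamma\|a_t\|$, and Lemma 2 gives $|m|q\le|m|/(1+|m|)\le\frac12$.

**Proof of (A4).** Summing (A2) gives $\|b_t-\theta\|\le\|b_0-\theta\|+20D$ for all $t$. Hence $p\le\|b_{t+1}\|\le R$. By Lemma 2, $q\ge\bar q/2\ge(1-\kappa)/2$. Substitute these bounds and $\tau\ge\tau_0$ into (10). ∎

### Part (B)

If $b_0=0$, then $T=0$ and $(a_t,b_t)=(0,0)$ for all $t\ge1$.

Otherwise $\tau=0$, so $q=0$ and $b^+=pu$ with $p>0$. Thus $\tau=0$ at every step. By Lemma 3, $\|a_{t+1}\|=|m|p\le\gamma\|a_t\|$, so $a_t\to0$. By Lemma 2,
$$\|b_{t+1}\|\le F(\|b_t\|)+\|a_{t+1}\|,\qquad F(\lambda)=\mathbb E[G\tanh\lambda G]=\lambda\,\mathbb E\operatorname{sech}^2(\lambda G).$$
The function $F$ is bounded, continuous and increasing. So $L=\limsup_t\|b_t\|$ is finite and satisfies $L\le F(L)$. Since $F(\lambda)<\lambda$ for $\lambda>0$, we have $L=0$. ∎

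### Part (C)

On any ball of parameters $(a,b)$, the integrands in (1) are Lipschitz in $(a,b)$ with constant $C(1+\|Y\|^2)$, where $C$ depends on the ball. By the strong law of large numbers, almost surely their sample averages have Lipschitz constants bounded in $n$ and converge on a countable dense set. They therefore converge uniformly on every ball.

Work on this event. The limiting denominators are continuous and positive, so $\Phi_n\to\Phi$ locally uniformly. Since $\Phi$ is continuous, $\Phi_n^j\to\Phi^j$ locally uniformly for each $j$. This proves the first claim.

Now suppose $\langle b_0,\theta\rangle>0$, and fix $0<\varepsilon<\|\theta\|$. Let $B$ be the closed $\varepsilon$-ball about $x_*=(0,\theta)$, and let $K=B\cup\{x_0\}$. This is a compact subset of $\{\langle b,\theta\rangle>0\}$, where $D$ and $\kappa$ depend continuously on the starting point. By (2), there is $k\ge1$ such that
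$$\|\Phi^j(x)-x_*\|\le\varepsilon/2\qquad\text{for all }x\in K,\ j\ge k.$$

For all large $n$, we have $\|\Phi_n^j-\Phi^j\|\le\varepsilon/2$ on $K$ for every $j<2k$. Hence
$$\Phi_n^j(K)\subset B\subset K\qquad\text{for }k\le j<2k.$$
Every $t\ge k$ is a sum of such integers $j$, so $\Phi_n^t(x_0)\in B$ for all $t\ge k$. Together with the bound for $t<k$, this gives
$$\sup_t\|\Phi_n^t(x_0)-\Phi^t(x_0)\|\le3\varepsilon/2$$
for all large $n$.

The same argument applies to $M$ and its sample version, using (2) with $a_0=0$. ∎

## 6. Comparison with the original

**The statements.** The constants in (A) depend only on $\|\theta\|$, $\tau_0$, $\|a_0\|$ and $\|b_0\|$, because
$$\|b_0-\theta\|^2=\|b_0\|^2-2\|b_0\|\tau_0+\|\theta\|^2.$$
The theorems of [1] follow as listed below.

- *Theorem 1* asserts a one-step contraction in Model 1. Take $a_0=0$ in (A2). The factor is $\exp(-\tau_0\min(\|b_0\|,\tau_0)/2)$. This is no larger than the factor $\exp(-\min(\|b_0\|,\tau_0)^2/2)$ of [4].
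- *Theorems 2 and 5* assert convergence to zero from an orthogonal start, in Models 1 and 2. This is (B).
- *Theorem 3* asserts that $b_t\ne0$, that (A3) holds with some $\kappa_a<1$ in place of $\gamma$, and that $\sin\beta_{t+1}\le\kappa_\beta^t\sin\beta_0$. Take $\kappa_a=0.95$ and $\kappa_\beta=\rho$.
- *Theorem 4* asserts that, for large $t$,
$$\|b_{t+1}-\theta\|^2\le\kappa_b^2\|b_t-\theta\|^2+c_b\|a_t\|.$$
  Square (A2), and use $\|b_t-\theta\|\le R$ and $\|a_{t+1}\|\le\min(R,\|a_t\|/\cos\beta_0)$. This gives the inequality for every $t\ge0$, with $\kappa_b=\kappa$ and $c_b=3R/\cos\beta_0$.
- *Theorems 6 and 7* assert that the distance between the sample and population iterates tends to zero in probability. Theorem 6 concerns fixed $t$, and Theorem 7 concerns the $\limsup$ over $t$ from a non-orthogonal start. Both follow from (C).

**The proofs.** The original needs separate arguments to bound the iterates, to keep $b_t$ away from zero, and to control the effect of $a_t$ on $b_t$. Here (A1) makes the midpoint errors summable before anything is known about $\|b_t\|$, and all three facts then follow in a few lines from Lemmas 1–3.

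The orthogonal case needs no classification of fixed points and no likelihood argument. The sample statements need only the law of large numbers. For Model 1, the two identities in Lemma 1 replace the sensitivity analysis of [4] and treat all dimensions at once.

The constants are not optimised. Restarting (A) at time $t$ gives a factor $\kappa$ that tends to $e^{-\|\theta\|^2/2}$ as $t\to\infty$.
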